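\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\I{\mathbb{I}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\mbt}{\boldsymbol{t}}
\newcommand{\mbs}{\boldsymbol{s}}
\newcommand{\mbu}{\boldsymbol{u}}
\newcommand{\mbz}{\boldsymbol{z}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\limd}{\stackrel{\rm d}{\longrightarrow}}
\newcommand{\limfdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{A short proof of the stable limit theorem\\ for the sample volume fraction of a Boolean set}
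\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bierm\'e, Durieu and Surgailis proved that the volumes of a Boolean set and of the excursion sets of the underlying random grain model, observed in a large window, have $\alpha$-stable fluctuations when the grain volume has a tail of index $1<\alpha<2$ and the grain is not too spread out. We give a short elementary proof under the same hypotheses. The linear part rests on one estimate, which uses the continuity of translations in $L^1$. The nonlinear part rests on a coupling of Poisson variables and Minkowski's inequality, and needs only a moment of the grain volume. The argument allows a slowly varying factor in the tail, and the stable limit on a hyperplane follows as a consequence.
\end{abstract}

{\small
\noi{\it Keywords:} Boolean set, random grain model, volume fraction, excursion set, long-range dependence, stable limit distribution, regular variation.

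\noi{\it 2020 Mathematics Subject Classification:} Primary, 60F05, 60D05; secondary, 60G55, 60G60.
}

\section{Introduction}

The proportion of a large window covered by a random set is the basic statistic of a coverage model \cite{Hall}. Let $\{\mbu_j\}$ be a Poisson process of unit intensity on $\R^\nu$, marked by independent copies $\Xi_j$ of a random closed set $\Xi\subset\R^\nu$. Write
\[
V:=\Leb_\nu(\Xi),\qquad \mu:=\E V,
\]
and suppose that $\mu<\infty$. The {\it random grain model}
\begin{equation}\label{RG}
X(\mbt):=\sum_{j}\I(\mbt\in\mbu_j+\Xi_j),\qquad \mbt\in\R^\nu,
\end{equation}
counts the grains that cover $\mbt$. It is stationary, its marginal law is Poisson with mean $\mu$, and its covariance is
\begin{equation}\label{cov}
r_X(\mbt)=\E\,\Leb_\nu(\Xi\cap(\Xi-\mbt)).
\end{equation}
The {\it Boolean set} is $\mathcal X:=\{X\ge1\}$. Its volume fraction $p=1-\e^{-\mu}$ is estimated by the {\it sample volume fraction}
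$\widehat p_{\lambda,A}:=\Leb_\nu(\mathcal X\cap\lambda A)/\Leb_\nu(\lambda A)$.

If $\E V^2<\infty$, this estimator is asymptotically normal, see \cite{Hall} and \cite[Theorem 2]{BDS}. We are concerned with the long-range dependent case, under the two conditions
\begin{align}
\P(V>x)&\sim c_\Xi\,x^{-\alpha},&&x\to\infty,\label{tail}\\
\E\,\Leb_\nu(\Xi\cap\{|\mbt|>\lambda\})&=o(\lambda^{(1-\alpha)\nu/\alpha}),&&\lambda\to\infty,\label{loc}
\end{align}
where $c_\Xi>0$ and $1<\alpha<2$. For grains that are random dilates of a fixed set, Kaj, Leskel\"a, Norros and Schmidt \cite{KLNS} obtained stable limits of linear functionals of $X$, and Surgailis \cite{Sur} treated nonlinear functions of $X$, including the indicator of $\mathcal X$. Stable limits for Boolean models with convex grains were announced by Schulte \cite{Sch}. Bierm\'e, Durieu and Surgailis \cite[Theorem 1]{BDS} showed that \eqref{tail} and \eqref{loc} suffice, with no further assumption on the shape of $\Xi$. Their theorem covers all the excursion sets $\{X\ge k\}$ jointly, and all bounded integrable test functions. It is Theorem \ref{thm1} below, and our purpose is to give a simpler proof of it.

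The proof in \cite{BDS}, which is the only one we know, has two steps. We keep this division and replace the main argument in each.

The first step shows that, for linear functionals, each grain may be collapsed to a point mass at its germ. In \cite{BDS} this is done by Lusin's theorem, a separate estimate on the exceptional set, a reduction to test functions of one sign, and two-sided comparisons of tail probabilities. For dilates of a fixed set, \cite{KLNS} uses Lebesgue points and maximal functions. Both approaches rely on pointwise convergence in the position of the germ. We integrate over that position first. The error is then controlled by the $L^1$ modulus of continuity of the test function, and the single inequality \eqref{key} suffices.

The second step shows that $\I(X\ge k)$ may be replaced by an affine function of $X$. In \cite{BDS} this uses Charlier expansions, a covariance inequality derived from them in \cite{Sur}, and the pointwise decay of $r_X$ implied by \eqref{loc}. We get the covariance bound from a direct coupling (Lemma \ref{lem}) and integrate it by Minkowski's inequality. Neither an expansion nor a decay rate is needed, and \eqref{loc} is not used in this step.

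Several ingredients are borrowed. The comparison with point masses, its limit, and the splitting of the grain at a distance of order $\lambda$ come from \cite{BDS}. Lipschitz bounds for the characteristic exponent are used in \cite[Lemmas 1 and 6]{KLNS}, and continuity of translations is the textbook tool for approximate identities. The choice of the affine function, the decomposition into three Poisson variables, and the fact that the remainder has covariance $O(r_X^2)$ are in \cite{Sur}. They form a Poisson version of the reduction principle of \cite{Taq,DM}. What is new, to our knowledge, is the estimate \eqref{key}, the proof of Lemma \ref{lem}, and the bound \eqref{rate}.

Section \ref{sec2} contains the theorem and its proof. It ends with the extension to tails with a slowly varying factor, a question raised in \cite{BDS}. Section \ref{sec3} deduces the stable limit on a hyperplane, which has a separate proof in \cite{BDS}. The Gaussian limits of that paper are not revisited.

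\smallskip

{\it Notation.} Constants $C$ may change from line to line. They may depend on the test function and on the law of $\Xi$, but not on $\lambda$ or $\epsilon$. The symbols $\limd$ and $\limfdd$ stand for convergence in law and convergence of finite-dimensional laws. We put $\N:=\{0,1,\dots\}$ and $x\wedge y:=\min(x,y)$, and $N$ is a Poisson variable with mean $\mu$. Integrals with no stated domain are over the whole space.

\section{Scaling limits for excursion sets of random grain models}\label{sec2}

Let $\Phi:=L^1(\R^\nu)\cap L^\infty(\R^\nu)$, each element being represented by a bounded Borel function. For $\phi\in\Phi$ and $k\ge1$, put
\[
X_\lambda(\phi):=\int\phi(\mbt/\lambda)X(\mbt)\,\d\mbt,\qquad
\widehat X_{\lambda,k}(\phi):=\int\phi(\mbt/\lambda)\,\I(X(\mbt)\ge k)\,\d\mbt.
\]
We use two standard properties of a Poisson process $\{y_j\}$ with intensity measure $\Lambda$ \cite[Chapters 2 and 3]{Kin}. The numbers of points in disjoint sets are independent Poisson variables, and for real $F\in L^1(\Lambda)$,
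\begin{equation}\label{campbell}
\E\exp\Big\{\i\Big(\sum_jF(y_j)-\int F\,\d\Lambda\Big)\Big\}=\exp\int\Psi(F)\,\d\Lambda,
\qquad \Psi(z):=\e^{\i z}-1-\i z.
\end{equation}
Note that $|\Psi'(z)|=|\e^{\i z}-1|\le2\wedge|z|$ for $z\in\R$.

\subsection{Long-range dependence case}

Let $L_\alpha(\phi)$ be an $\alpha$-stable variable with $\E\e^{\i\theta L_\alpha(\phi)}=\e^{j(\theta\phi)}$, $\theta\in\R$, where
\begin{equation}\label{j}
j(\phi):=\i c_\Xi\int\phi(\mbs)\int_0^\infty(\e^{\i x\phi(\mbs)}-1)\,x^{-\alpha}\,\d x\,\d\mbs.
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{BDS}}]\label{thm1}
Suppose that \eqref{tail} and \eqref{loc} hold with $1<\alpha<2$, and let $\phi\in\Phi$. As $\lambda\to\infty$,
\begin{equation}\label{lin}
\lambda^{-\nu/\alpha}\big(X_\lambda(\phi)-\E X_\lambda(\phi)\big)\limd L_\alpha(\phi)
\end{equation}
and
\begin{equation}\label{exc}
\Big\{\lambda^{-\nu/\alpha}\big(\widehat X_{\lambda,k}(\phi)-\E\widehat X_{\lambda,k}(\phi)\big);\,k\ge1\Big\}
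\limfdd\Big\{\e^{-\mu}\frac{\mu^{k-1}}{(k-1)!}\,L_\alpha(\phi);\,k\ge1\Big\}.
\end{equation}
\end{theorem}

The choice $k=1$, $\phi=\I_A$ gives the limit law of the estimator.

\begin{corollary}
If \eqref{tail} and \eqref{loc} hold and $A$ is a Borel set with $0<\Leb_\nu(A)<\infty$, then
\[
\lambda^{\nu-\nu/\alpha}(\widehat p_{\lambda,A}-p)\limd\e^{-\mu}L_\alpha(\I_A)/\Leb_\nu(A).
\]
\end{corollary}

\noi{\bf Proof of Theorem \ref{thm1}.} Write $n:=\lambda^\nu$ and $b:=\lambda^{\nu/\alpha}$.

\medskip

\noi{\it Step 1: proof of \eqref{lin}.}
We have $X_\lambda(\phi)=\sum_j\int_{\Xi_j}\phi((\mbu_j+\mbt)/\lambda)\,\d\mbt$. By \eqref{campbell} and the substitution $\mbu=\lambda\mbs$, the left side of \eqref{lin} has characteristic function $\e^{j_\lambda}$ at $\theta=1$, where
\[
j_\lambda:=n\,\E\int\Psi\Big(\frac1b\int_\Xi\phi(\mbs+\mbt/\lambda)\,\d\mbt\Big)\d\mbs.
\]
Since $\phi$ may be replaced by $\theta\phi$, it suffices to show that $j_\lambda\to j(\phi)$. We compare $j_\lambda$ with
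\[
\tilde j_\lambda:=n\,\E\int\Psi\Big(\frac1b\int_\Xi\phi(\mbs)\,\d\mbt\Big)\d\mbs
=n\,\E\int\Psi\big(\phi(\mbs)V/b\big)\,\d\mbs.
\]

By \eqref{tail}, $n\P(V>bx)$ tends to $c_\Xi x^{-\alpha}$ and is at most $Cx^{-\alpha}$, for all $x>0$. So if $f(x)=\int_0^xf'(y)\,\d y$ with $|f'(x)|\le C(1\wedge x)$, dominated convergence gives
\begin{equation}\label{dom}
n\,\E f(V/b)=\int_0^\infty f'(x)\,n\P(V>bx)\,\d x\ \to\ c_\Xi\int_0^\infty f'(x)\,x^{-\alpha}\,\d x.
\end{equation}
The choice $f(x)=\int\Psi(x\phi(\mbs))\,\d\mbs$, for which $f'(x)=\i\int\phi(\mbs)(\e^{\i x\phi(\mbs)}-1)\,\d\mbs$, yields $\tilde j_\lambda\to j(\phi)$.

Now let $\omega(\mbz):=\|\phi(\cdot+\mbz)-\phi\|_1$. Then $\omega\le2\|\phi\|_1$, and $\omega(\mbz)\to0$ as $\mbz\to\0$ because translation is continuous in $L^1$. The arguments of $\Psi$ in $j_\lambda$ and $\tilde j_\lambda$ both lie in the interval $|z|\le\|\phi\|_\infty V/b$, on which $|\Psi'|\le C(1\wedge(V/b))$. We apply this Lipschitz bound, integrate over $\mbs$, and then split $\Xi$ at $|\mbt|=\epsilon\lambda$, for any $\epsilon>0$:
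\begin{align}
|j_\lambda-\tilde j_\lambda|
&\le C\,\frac nb\,\E\Big[\Big(1\wedge\frac Vb\Big)\int_\Xi\omega(\mbt/\lambda)\,\d\mbt\Big]\nonumber\\
&\le C\sup_{|\mbz|\le\epsilon}\omega(\mbz)\cdot n\,\E\Big[\frac Vb\wedge\frac{V^2}{b^2}\Big]
+C\,\frac nb\,\E\,\Leb_\nu(\Xi\cap\{|\mbt|>\epsilon\lambda\}).\label{key}
\end{align}
The last term tends to $0$ by \eqref{loc}, as $b/n=\lambda^{(1-\alpha)\nu/\alpha}$. The factor $n\,\E[\cdots]$ in the first term has a finite limit, by \eqref{dom} with $f(x)=x\wedge x^2$. Letting $\lambda\to\infty$ and then $\epsilon\to0$ proves \eqref{lin}.

\medskip

\noi{\it Step 2: proof of \eqref{exc}.}
Fix $k\ge1$, let $c_k:=\P(N=k-1)=\e^{-\mu}\mu^{k-1}/(k-1)!$, and define
\[
g(x):=\I(x\ge k)-\P(N\ge k)-c_k(x-\mu),\qquad x\in\N.
\]
Then
\begin{equation}\label{dec}
\widehat X_{\lambda,k}(\phi)-\E\widehat X_{\lambda,k}(\phi)=c_k\big(X_\lambda(\phi)-\E X_\lambda(\phi)\big)+Z_\lambda,
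\qquad Z_\lambda:=\int\phi(\mbt/\lambda)\,g(X(\mbt))\,\d\mbt.
\end{equation}
By \eqref{lin} and Slutsky's lemma, \eqref{exc} follows once we show, for each $k$, that $Z_\lambda/b\to0$ in $L^2$. Since $g(x+1)-g(x)=\I(x=k-1)-c_k$, the function $g$ satisfies the hypotheses of the next lemma.

\begin{lemma}\label{lem}
Let $g:\N\to\R$ be $1$-Lipschitz, with $\E g(N)=\E g(N+1)=0$. Then
\[
0\le\E\big[g(X(\0))\,g(X(\mbt))\big]\le4\,r_X(\mbt)^2,\qquad\mbt\in\R^\nu.
\]
\end{lemma}

\noi{\bf Proof.} Let $r:=r_X(\mbt)$. Sorting the grains by which of the two points they cover, write $X(\0)=M+M_1$ and $X(\mbt)=M+M_2$, where $M,M_1,M_2$ are independent Poisson variables with means $r,\mu-r,\mu-r$. Conditioning on $M$ shows that the expectation equals $\E h(M)^2$, where $h(x):=\E g(x+M_1)$. Let
\[
\bar h(x):=\E g(x+M_1+M)=\E g(x+N).
\]
Since $g$ is $1$-Lipschitz, $|h-\bar h|\le\E M=r$. Also $\bar h$ is $1$-Lipschitz and vanishes at $0$ and $1$, so $\bar h(x)^2\le x(x-1)$ on $\N$. Hence $\E h(M)^2\le2r^2+2\,\E[M(M-1)]=4r^2$. \hfill$\Box$

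\medskip

By the lemma and stationarity,
\[
\E Z_\lambda^2\le4\int r_X(\mbt)^2\,w(\mbt)\,\d\mbt,\qquad
w(\mbt):=\int\big|\phi(\mbs/\lambda)\,\phi((\mbs+\mbt)/\lambda)\big|\,\d\mbs.
\]
By \eqref{cov}, $r_X=\E\gamma$ with $\gamma(\mbt):=\Leb_\nu(\Xi\cap(\Xi-\mbt))$. These functions satisfy
\[
\gamma\le V,\qquad\int\gamma=V^2,\qquad w\le Cn,\qquad\int w\le Cn^2.
\]
Therefore, for any $\delta\in[0,1/2]$,
\[
\int\gamma^2w\le C\,(V^2n^2\wedge V^3n)\le C\,V^2n^2\,(V/n)^{2\delta},
\]
and Minkowski's integral inequality in $L^2(w\,\d\mbt)$ gives
\begin{equation}\label{rate}
(\E Z_\lambda^2)^{1/2}\le2\,\E\Big[\Big(\int\gamma^2w\Big)^{1/2}\Big]\le C\,n^{1-\delta}\,\E V^{1+\delta}.
\end{equation}
As $1<\alpha<2$, we can choose $\delta$ with $1-1/\alpha<\delta<(\alpha-1)\wedge\frac12$. Then $\E V^{1+\delta}<\infty$ by \eqref{tail}, and $n^{1-\delta}=o(n^{1/\alpha})=o(b)$. This proves \eqref{exc} and the theorem. \hfill$\Box$

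\subsection{Discussion}

\begin{remark}
Step 2 uses only a moment of $V$. So under \eqref{tail} alone, whatever the shape of the grain, the remainder in \eqref{dec} is $o(\lambda^{\nu/\alpha})$ in $L^2$. Any limit law of the centered $X_\lambda(\phi)$, under a normalization at least as large as $\lambda^{\nu/\alpha}$, passes to the excursion sets with the factors $c_k$, even if \eqref{loc} fails.
\end{remark}

\begin{remark}\label{remQ}
The proof does not use that the law of $\Xi$ has total mass one. It applies unchanged to a Poisson process of germs and grains with intensity $\d\mbu\,Q(\d m)$, where $Q$ is a finite measure on closed sets. Expectations over $\Xi$ are then read as integrals against $Q$.
\end{remark}

The power tail can be replaced by a regularly varying one, provided that \eqref{loc} is rescaled with the normalization.

\begin{theorem}\label{thm2}
Let $\P(V>x)$ be regularly varying with index $-\alpha$, $1<\alpha<2$. Fix $c_\Xi>0$, choose $b_\lambda$ with $\lambda^\nu\,\P(V>b_\lambda)\to c_\Xi$, and suppose that
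\begin{equation}\label{loc2}
\E\,\Leb_\nu(\Xi\cap\{|\mbt|>\lambda\})=o(b_\lambda\lambda^{-\nu}).
\end{equation}
Then \eqref{lin} and \eqref{exc} hold for every $\phi\in\Phi$, with $b_\lambda^{-1}$ in place of $\lambda^{-\nu/\alpha}$.
\end{theorem}

\noi{\bf Proof.} We use two standard facts \cite[Theorems 1.5.12 and 1.5.6]{BGT}. First, $b_\lambda$ is regularly varying with index $\nu/\alpha$, so that $b_{\epsilon\lambda}/b_\lambda\to\epsilon^{\nu/\alpha}$ and $b_\lambda=n^{1/\alpha+o(1)}$. Second, for every $\eta>0$ there is an $x_0$ such that
\[
\P(V>xy)\le2\,(x^{-\alpha-\eta}+x^{-\alpha+\eta})\,\P(V>y)\qquad\text{whenever } y\ge x_0,\ xy\ge x_0.
\]
Take $b=b_\lambda$ in the preceding proof. Three points need checking.

In \eqref{dom}, we still have $n\P(V>bx)\to c_\Xi x^{-\alpha}$. For the domination, fix $\eta$ with $1<\alpha-\eta<\alpha+\eta<2$. For large $\lambda$,
\[
n\P(V>bx)\le C(x^{-\alpha-\eta}+x^{-\alpha+\eta}),\qquad x>0.
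\]
Indeed, this follows from the second fact if $bx\ge x_0$, and from $n\le b^{\alpha+\eta}\le(x_0/x)^{\alpha+\eta}$ otherwise. The right side is integrable against $(1\wedge x)\,\d x$.

The last term of \eqref{key} is $o(b_{\epsilon\lambda}/b_\lambda)=o(1)$ for fixed $\epsilon$, by \eqref{loc2}.

In \eqref{rate}, the same $\delta$ gives $\E V^{1+\delta}<\infty$ and $n^{1-\delta}=o(b)$. \hfill$\Box$

\section{Sample volume fraction on a hyperplane}\label{sec3}

Following \cite{BDS}, consider a randomly homothetic grain $\Xi=R^{1/\nu}\Xi^0$. Here $\Xi^0$ is a random closed subset of the closed unit ball with a.s.\ positive volume, and $R>0$ is independent of $\Xi^0$, with $\P(R>x)\sim c_Rx^{-\alpha}$ and $c_R>0$. Let $1\le\nu_0<\nu$ and $\beta:=\nu_0/\nu$. For $m\subset\R^\nu$ and $\mbs\in\R^{\nu-\nu_0}$, denote by $m_{\mbs}:=\{\mbt'\in\R^{\nu_0}:(\mbt',\mbs)\in m\}$ the section of $m$, and put $g^0(\mbs):=\Leb_{\nu_0}(\Xi^0_{\mbs})$.

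\begin{corollary}[{\cite[Theorem 3(i)]{BDS}}]
Let $1<\alpha<1+\beta$. Then \eqref{lin} and \eqref{exc} hold for the field $X(\cdot,\0)$ on $\R^{\nu_0}$ and every $\phi\in L^1(\R^{\nu_0})\cap L^\infty(\R^{\nu_0})$, with the same $\mu$ and with $\nu,\alpha,c_\Xi$ replaced by
\[
\nu_0,\qquad\alpha_0:=1+\frac{\alpha-1}{\beta},\qquad
c_{0,\Xi}:=\frac{c_R\,\alpha}{\beta\alpha_0}\,\E\int g^0(\mbs)^{\alpha_0}\,\d\mbs.
\]
\end{corollary}

\noi{\bf Proof.} The grain $\mbu+m$, with $\mbu=(\mbu',\mbu'')$, meets the hyperplane in $\mbu'+m_{-\mbu''}$. By the mapping theorem for Poisson processes, $X(\cdot,\0)$ is therefore a random grain model on $\R^{\nu_0}$ with intensity $\d\mbu'\,Q(\d m)$, where
\[
Q(\cdot):=\int\P(\Xi_{\mbs}\in\cdot\,,\ \Xi_{\mbs}\ne\emptyset)\,\d\mbs.
\]
The mass of $Q$ is at most $C\,\E R^{1-\beta}<\infty$, and $\int\Leb_{\nu_0}(m)\,Q(\d m)=\mu$ by Fubini's theorem. By Remark \ref{remQ}, it remains to check \eqref{tail} and \eqref{loc} for $Q$.

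Let $H(y):=\E[R^{1-\beta}\,\I(R^\beta>y)]$. Integration by parts gives $y^{\alpha_0}H(y)\to c_R\alpha/(\beta\alpha_0)$ as $y\to\infty$; hence $y^{\alpha_0}H(y)$ is bounded on $(0,\infty)$. We have $\Leb_{\nu_0}(\Xi_{\mbs})=R^\beta g^0(R^{-1/\nu}\mbs)$, where $g^0\le C$ and $g^0$ vanishes outside the unit ball. A change of variables and dominated convergence yield
\[
x^{\alpha_0}\,Q(\Leb_{\nu_0}(m)>x)=\E\int_{\{g^0>0\}}x^{\alpha_0}H\big(x/g^0(\mbs)\big)\,\d\mbs\ \to\ c_{0,\Xi},\qquad x\to\infty.
\]
This is \eqref{tail}. Finally,
\[
\int\Leb_{\nu_0}(m\cap\{|\mbt'|>\lambda\})\,Q(\d m)\le C\,\E[R\,\I(R>\lambda^\nu)]=O(\lambda^{(1-\alpha)\nu})=O(\lambda^{(1-\alpha_0)\nu_0}),
\]
which is $o(\lambda^{(1-\alpha_0)\nu_0/\alpha_0})$ because $\alpha_0>1$. This is \eqref{loc}. \hfill$\Box$

\end{document}
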